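\documentclass[10pt]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\MV}{\operatorname{MV}}
\newcommand{\eps}{\varepsilon}

\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Almost Spinal Triangulations, Volumes of Shadows,\\ and Stability of the Lifting Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
How much of a $d$-polytope $P$ can be triangulated by simplices that contain a prescribed set $U$ of $n$ vertices, and what does $P$ look like if the answer is ``almost all''? Kerber, Tichy and Weitzer characterized the case that nothing is left over, in which $U$ is called a spine. For every affinely independent $U$, we show that the least leftover volume is the error $\delta$ in their volume formula. Our main result is that $P$ is then within volume distance $(2(d-n)+6)\,\delta$ of a polytope with spine $U$. The exponent of $\delta$ is optimal, and the constant is optimal up to a factor of about two. The result holds for all convex bodies and gives linear stability of the section--projection inequality of Rogers and Shephard whenever the section is a simplex. For general sections, linear stability fails.
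\end{abstract}

\section{Introduction}

\paragraph{Problem statement and results.}
Let $P$ be a $d$-polytope in $\R^d$ and $U$ a set of $n$ of its vertices. We call a $d$-simplex \emph{$U$-spinal} if all points of $U$ are among its vertices. The set $U$ is a \emph{spine} of $P$ if no facet misses more than one of its points. The Lifting Theorem of Kerber, Tichy and Weitzer~\cite[Main Theorem~1]{KTW} states that $P$ has a triangulation into $U$-spinal simplices if and only if $U$ is a spine. In that case, these triangulations are the lifts of the star triangulations of the \emph{shadow} $\hat P$, the orthogonal projection of $P$ along the flat spanned by $U$. Moreover, the quantity
\begin{equation}\label{eq:def}
\df(P,U):=\vol(P)-\binom{d}{n-1}^{-1}\vol(\conv U)\,\vol(\hat P)
\end{equation}
vanishes, where each volume is taken in the dimension of the respective set. We call $\df(P,U)$ the \emph{defect} and write $e:=d-n+1$ for the dimension of the shadow.

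An arbitrarily small perturbation of $P$ can destroy a spine. We ask for a version of the Lifting Theorem that does not assume one. Our first result is elementary: for affinely independent $U$, the defect is exactly the least volume that a triangulation of $P$ has to spend on simplices that are not $U$-spinal. The same argument decides, for every $U$ and every $j$, whether there is a triangulation whose $d$-simplices all have more than $j$ vertices in $U$.

Our second and principal result says that a small defect has only one cause, namely a nearby polytope in which $U$ is a spine. If the defect is positive, then for every $0<\beta<1$ there is a polytope $Q$ with spine $U$ such that
\begin{equation}\label{eq:intro}
\beta\,\vol(P\setminus Q)+(1-\beta)\,\vol(Q\setminus P)\le (e+2)\,\df(P,U).
\end{equation}
In particular, the symmetric difference of $P$ and $Q$ has volume at most $(2e+4)\df(P,U)$. The defect need not be small, and the constant depends only on the dimension of the shadow. In fact, $P$ can be any convex body containing $U$. In this generality, the best constant in~\eqref{eq:intro} is $e+1$ for $n=2$, and it lies between $e+1$ and $e+2$ for all $3\le n\le d$.

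\paragraph{Convex geometric background.}
Rogers and Shephard~\cite{RS} proved that a convex body $K\subseteq\R^d$, a $k$-flat $H$ and the projection $\hat K$ of $K$ along $H$ satisfy
\begin{equation}\label{eq:RS}
\vol(K\cap H)\,\vol(\hat K)\le\binom dk\vol(K).
\end{equation}
Equality holds if and only if every $(k+1)$-dimensional half-flat bounded by $H$ meets $K$ in the convex hull of $K\cap H$ and one point; see also~\cite{AAGJV}. So the defect is nonnegative, and the volume formula of~\cite{KTW} is an equality case of~\eqref{eq:RS}. Likewise, the Everest polytope of~\cite{KTW} is a higher-order difference body of a simplex, the extremal case of an inequality of Schneider~\cite{Sch70}.

Stability is known for the inequalities on difference bodies, where the only extremal bodies are simplices. The first such result is due to B\"or\"oczky~\cite{Bor}. Brandenberg, Gonz\'alez Merino and Grundbacher~\cite{BGG} treat Schneider's inequality, and Hug and Szusterman~\cite{HS} treat the Godbersen inequalities proved in~\cite{KM}. These results go through the Minkowski asymmetry, which singles out the simplex. The extremal bodies of~\eqref{eq:RS}, in contrast, form an infinite-dimensional family, and a nearby member has to be constructed. We know of no earlier stability estimate for~\eqref{eq:RS}. Our theorem provides one whenever $K\cap H$ is a simplex, which includes all sections by lines. It is natural to hope for a linear estimate for every section. We disprove this in dimension four.

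\paragraph{Combinatorial background.}
Spines are a slight generalization of the special simplices of Athanasiadis~\cite{Ath}, which were studied further by de~Wolff~\cite{Wol}. The relation between their triangulations and those of the shadow appears in~\cite{Ath,RW}. Our first result rests on two standard devices, pulling and the mixed volume computation behind the Cayley trick~\cite{DRS}. The equivalence of conditions (ii) and (iii) in it is known: it is a polytopal form of Favard's theorem on tangential bodies~\cite[Sec.~7.6]{Sch}, and more general criteria are due to Bihan and Soprunov~\cite{BS}.

\paragraph{Organization.}
Section~\ref{sec:concepts} fixes notation, and Section~\ref{sec:triang} deals with triangulations. Section~\ref{sec:round} contains the central step, the approximation of convex functions by homogeneous ones. We deduce the stability theorem in Section~\ref{sec:stab} and examine its sharpness in Section~\ref{sec:limits}. Section~\ref{sec:concl} lists what remains open.

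\section{Geometric concepts}\label{sec:concepts}

A \emph{convex body} is a compact convex set with interior points. Throughout, $P\subseteq\R^d$ is a convex body, $U\subseteq P$ is finite and non-empty, and $S:=\conv U$. If $P$ is a polytope, its triangulations use only its vertices. We write $t_+:=\max\{t,0\}$.

\paragraph{Mixed volumes.}
We refer to~\cite[Ch.~5]{Sch} for the following facts. The mixed volumes $W_j:=\MV(P[d-j],S[j])$ are defined by
\[
\vol(sP+tS)=\sum_{j=0}^d\binom djW_j\,s^{d-j}t^j\qquad(s,t\ge0).
\]
Since $S\subseteq P$, monotonicity gives $\vol(P)=W_0\ge W_1\ge\dots\ge W_d$. If $S$ is a $k$-polytope in $\R^k$ and $L\subseteq\R^k$ is compact and convex, then $\MV(L,S[k-1])$ depends only on the support values of $L$ at the outer facet normals of $S$.

\paragraph{Coordinates along $U$.}
For the rest of this section, let $U=\{u_1,\dots,u_n\}$ be affinely independent with $2\le n\le d$, and put $k:=n-1$ and $e:=d-k$. We write a point of $\R^d$ as $(x,y)$. Here $x\in\R^e$ is its orthogonal projection along $S$, normalized such that $U$ maps to $0$, and $y\in\R^n$ lists the barycentric coordinates of its orthogonal projection to the flat spanned by $U$. Thus $y_1+\dots+y_n=1$, and $u_i$ is given by $x=0$ and the $i$-th unit vector. Let $P_x$ be the fiber of $P$ over $x\in\hat P$. By Fubini's theorem,
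\begin{equation}\label{eq:fubini}
\vol(P+tS)=\int_{\hat P}\vol(P_x+tS)\,dx .
\end{equation}
The coefficients of $t^k$ give $\binom dkW_k=\vol(S)\vol(\hat P)$, and hence
\begin{equation}\label{eq:defW}
\df(P,U)=W_0-W_k.
\end{equation}

\paragraph{Sets with simplicial fibers.}
For a tuple $g=(g_1,\dots,g_n)$ of Borel functions $\R^e\to(-\infty,\infty]$, we put $\Sigma g:=g_1+\dots+g_n$ and
\[
B(g):=\{(x,y)\mid y_i\ge g_i(x)\text{ for all }i\},\qquad
\Omega(g):=\{x\mid\Sigma g(x)\le1\},\qquad
\M(g):=\int_{\R^e}(1-\Sigma g)_+\,dx .
\]
The fiber of $B(g)$ over $x\in\Omega(g)$ is a homothet of $S$ with ratio $1-\Sigma g(x)$, and the other fibers are empty. If $g\vee h$ denotes the componentwise maximum, then $B(g)\cap B(h)=B(g\vee h)$. We set
\[
\gamma:=(e+1)\binom dk^{-1}\vol(S).
\]
By \emph{homogeneous} we always mean positively homogeneous of degree one.

\begin{lemma}\label{lem:hom}
If $g$ is homogeneous and $\Sigma g\ge0$, then $\M(g)=\vol(\Omega(g))/(e+1)$ and $\vol(B(g))=\gamma\M(g)$. For $n=2$, the second formula holds for every $g$.
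\end{lemma}
\begin{proof}
The set $\{\Sigma g\le r\}$ has volume $r^e\vol(\Omega(g))$, so $\int(1-\Sigma g)_+^j\,dx=\binom{e+j}{j}^{-1}\vol(\Omega(g))$. We use this for $j=1$ and $j=k$, together with $\vol(B(g))=\vol(S)\int(1-\Sigma g)_+^k\,dx$. For $n=2$, we have $k=1$ and $\gamma=\vol(S)$.
\end{proof}

\section{Triangulations without a spine}\label{sec:triang}

In this section, $P$ is a polytope and $U$ is any non-empty set of its vertices. For a triangulation $\T$ of $P$, let $w_j(\T)$ be the total volume of the $d$-simplices with more than $j$ vertices in $U$. We abbreviate $p_j(t):=\binom djt^j(1-t)^{d-j}$.

\begin{lemma}\label{lem:bernstein}
Every triangulation $\T$ satisfies $\sum_jw_j(\T)p_j(t)\le\sum_jW_jp_j(t)$ for $0<t<1$. There is a triangulation with $w_j(\T)=W_j$ for all $j$.
\end{lemma}
\begin{proof}
Let $F$ be the function that is affine on each simplex of $\T$, equals $1$ on $U$ and vanishes at the other vertices. On a $d$-simplex $\sigma$ with $i$ vertices in $U$, it is a sum of $i$ barycentric coordinates. At a uniform random point of $\sigma$, it is therefore distributed like the $i$-th smallest of $d$ independent uniform numbers in $[0,1]$ (read as $0$ for $i=0$ and as $1$ for $i=d+1$). So $\{F\ge t\}$ occupies the fraction $\sum_{j<i}p_j(t)$ of $\sigma$, and
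\[
\vol\{F\ge t\}=\sum_jw_j(\T)p_j(t).
\]
A point with $F=\lambda\ge t$ lies in $(1-\lambda)P+\lambda S\subseteq(1-t)P+tS$. The latter set has volume $\sum_jW_jp_j(t)$, which proves the inequality.

Now raise the points of $U$ to height $1$, leave the other vertices at height $0$, and let $\T$ refine the subdivision of $P$ given by the upper convex hull. Then $F$ is concave, so $F\ge t$ on all of $(1-t)P+tS$. Equality holds for every $t$, and the $p_j$ are linearly independent.
\end{proof}

\begin{maintheorem}[Lifting without a spine]\label{main:lift}
Let $P$ be a $d$-polytope and $U$ a non-empty set of its vertices. For $0\le j\le d$, the following are equivalent:
\begin{enumerate}
\item[(i)] $P$ has a triangulation in which every $d$-simplex has more than $j$ vertices in $U$;
\item[(ii)] every $(d-j)$-face of $P$ contains a point of $U$;
\item[(iii)] $W_j=\vol(P)$.
\end{enumerate}
Moreover, let $U$ be affinely independent with $2\le|U|\le d$. Then, in every triangulation of $P$, the $d$-simplices that are not $U$-spinal have total volume at least $\df(P,U)$. Equality holds if and only if the shadows of the $U$-spinal simplices tile $\hat P$, and some triangulation attains it.
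\end{maintheorem}
\begin{proof}
Assume (i). Every $(d-j)$-face contains a $(d-j)$-simplex of the triangulation. A $d$-simplex containing it has only $j$ further vertices, so (ii) follows. Conversely, assume (ii) and take the pulling triangulation~\cite{DRS} for an order that starts with $U$. The vertices of any of its $d$-simplices are the first vertices of the faces in some flag $F_0\subset\dots\subset F_d=P$, and these $d+1$ points are distinct. The faces $F_{d-j},\dots,F_d$ meet $U$, so (i) holds.

By Lemma~\ref{lem:bernstein}, (iii) implies (i). If $\T$ is as in (i), then $w_0(\T)=\dots=w_j(\T)=\vol(P)$. If we had $W_j<\vol(P)$, the first non-zero difference $W_i-w_i(\T)$ would be negative, contradicting Lemma~\ref{lem:bernstein} for small $t$.

For the last part, we argue as in~\cite{KTW}. A hyperplane separating two $U$-spinal simplices contains $U$, so their shadows do not overlap. Each such simplex satisfies $\binom dk\vol(\sigma)=\vol(S)\vol(\hat\sigma)$, by the Lifting Theorem applied to $\sigma$. Summing gives $w_k(\T)\le W_k$, with equality exactly if the shadows tile $\hat P$. Now use~\eqref{eq:defW} and Lemma~\ref{lem:bernstein}.
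\end{proof}

In particular, an affinely independent set of vertices is a spine if and only if its defect is zero.

\section{Homogeneous approximation}\label{sec:round}

We call a function on $\R^e$ \emph{polyhedral} if it is the maximum of finitely many affine functions. Given a tuple $f$ of polyhedral functions with $f_i(0)\le0$, we look for a nearby tuple of homogeneous polyhedral functions. Each affine piece $\ell-b$ with $b>0$ will either be raised to the linear function $\ell$ or be discarded. Both operations can be expensive, and their costs depend on what happens to the other pieces.

We let a penalized minimization problem make all decisions at once, a device familiar from Ekeland's variational principle~\cite{Eke}. At a minimizer, the cell of every piece that has not been raised completely shrinks at a definite rate when we start to discard. The Brunn--Minkowski inequality then forces it to keep shrinking.

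\begin{lemma}\label{lem:round}
Let $f=(f_1,\dots,f_n)$ be polyhedral with $f_i(0)\le0$ for all $i$ and $\M(f)<\infty$, and let $0<\beta<1$. Then there is a tuple $h$ of homogeneous polyhedral functions with $\M(h)<\infty$ and
\[
\beta\M(f)+(1-\beta)\M(h)-\M(f\vee h)\le(e+\beta)\left(\M(f)-\frac{\vol(\Omega(f))}{e+1}\right).
\]
\end{lemma}
\begin{proof}
Write $f_i=\max_{\alpha\in A_i}(\ell_\alpha-b^0_\alpha)$ with disjoint finite index sets $A_i$ and linear functions $\ell_\alpha$ that are distinct within each $A_i$. We have $b^0_\alpha\ge0$ because $f_i(0)\le0$. For any vector $b=(b_\alpha)$ with nonnegative entries, put
\[
f^b_i:=\max_{\alpha\in A_i}(\ell_\alpha-b_\alpha),\qquad M(b):=\M(f^b),
\]
and for $\alpha\in A_i$ define the cell
\[
C_\alpha(b):=\{x\in\Omega(f^b)\mid f_i^b(x)=\ell_\alpha(x)-b_\alpha\}.
\]

\emph{Step 1: derivatives.} The convex set $\{\Sigma f\le1/2\}$ has interior points and finite volume, so it is bounded. Hence $\Sigma f(x)\to\infty$ as $|x|\to\infty$, and the sets $\Omega(f^b)$ are bounded, locally uniformly in $b$. Thus $M$ is finite and locally Lipschitz. The set where two pieces of the same $f_i^b$ agree has measure zero. So has $\{\Sigma f^b=1\}$, because $\Sigma f^b$ is convex and $\Sigma f^b(0)\le0$. By dominated convergence, the derivative of $M$ at $b$ in any feasible direction $v$ is
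\begin{equation}\label{eq:deriv}
\sum_\alpha v_\alpha\vol(C_\alpha(b)).
\end{equation}
Furthermore, $f^{rb}(rx)=rf^b(x)$ for $r>0$. This gives $M(rb^0)=r^e\int(1-r\Sigma f)_+\,dx$, and therefore
\begin{equation}\label{eq:dilate}
\frac{d}{dr}M(rb^0)\Big|_{r=1}=e\M(f)-\int_{\Omega(f)}\Sigma f\,dx=(e+1)\M(f)-\vol(\Omega(f)).
\end{equation}

\emph{Step 2: raising.} Fix $0<\kappa<1$ and $s>1$, and put $\theta:=s^{-\kappa}$, so that $\theta<1<s\theta$. Let $b$ minimize
\[
M(sb)-s\theta\,M(b)
\]
over the box $0\le b_\alpha\le b^0_\alpha$. Comparison with $b^0$ yields
\begin{equation}\label{eq:compare}
(s\theta-1)\bigl(M(b^0)-M(b)\bigr)+M(sb)-M(b)\le M(sb^0)-M(b^0).
\end{equation}
Put $m_\alpha(r):=\vol(C_\alpha(rb))$ for $r\ge1$. A positive coordinate $b_\alpha$ can be decreased within the box. So minimality and~\eqref{eq:deriv} give
\begin{equation}\label{eq:decay}
m_\alpha(s)\le\theta\,m_\alpha(1)\qquad\text{whenever }b_\alpha>0.
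\end{equation}

\emph{Step 3: discarding.} We claim that, whenever $b_\alpha>0$,
\begin{equation}\label{eq:tail}
\bigl(1-\theta^{1+1/e}\bigr)\int_1^\infty m_\alpha(r)\,dr\le\int_1^sm_\alpha(r)\,dr .
\end{equation}
The set $r^{-1}C_\alpha(rb)=C_\alpha(b)\cap\{\Sigma f^b\le1/r\}$ decreases with $r$. Hence $m_\alpha$ is positive on an initial interval of $[1,\infty)$, possibly empty, and zero afterwards. If $m_\alpha(s)=0$, the claim follows. Assume $m_\alpha(s)>0$. The condition $x\in C_\alpha(rb)$ is a system of linear inequalities in $(x,r)$, so by the Brunn--Minkowski inequality, $m_\alpha^{1/e}$ is concave on the interval where it is positive. Let $\lambda$ be the affine function that agrees with $m_\alpha^{1/e}$ at $1$ and $s$. It is strictly decreasing by~\eqref{eq:decay}. Concavity gives $m_\alpha\ge\lambda^e$ on $[1,s]$ and $m_\alpha\le\lambda_+^e$ on $[s,\infty)$, so that
\[
\int_s^\infty m_\alpha\le\int_s^\infty\lambda_+^e=\frac{\rho}{1-\rho}\int_1^s\lambda^e\le\frac{\rho}{1-\rho}\int_1^sm_\alpha,
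\qquad\text{where }\rho:=\left(\frac{\lambda(s)}{\lambda(1)}\right)^{e+1}\le\theta^{1+1/e}.
\]
This proves~\eqref{eq:tail}.

By~\eqref{eq:deriv}, the derivative of $r\mapsto M(rb)$ is $\sum_\alpha b_\alpha m_\alpha(r)$. Multiplying~\eqref{eq:tail} by $b_\alpha$ and summing, we obtain
\begin{equation}\label{eq:limit}
\bigl(1-\theta^{1+1/e}\bigr)\Bigl(\lim_{r\to\infty}M(rb)-M(b)\Bigr)\le M(sb)-M(b).
\end{equation}
In particular, the limit is finite. Hence every $A_i$ contains some $\alpha$ with $b_\alpha=0$, for otherwise $\Sigma f^{rb}$ would decrease to $-\infty$ everywhere. As $r\to\infty$, the function $f_i^{rb}$ therefore decreases to
\[
h_i:=\max\{\ell_\alpha\mid\alpha\in A_i,\ b_\alpha=0\},
\]
and the limit in~\eqref{eq:limit} is $\M(h)$ by monotone convergence.

\emph{Step 4: conclusion.} We have $f^b\ge f\vee h$, and hence $M(b)\le\M(f\vee h)$. With~\eqref{eq:compare} and~\eqref{eq:limit}, this gives
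\[
(s\theta-1)\bigl(\M(f)-\M(f\vee h)\bigr)+\bigl(1-\theta^{1+1/e}\bigr)\bigl(\M(h)-\M(f\vee h)\bigr)\le M(sb^0)-M(b^0).
\]
There are only finitely many possibilities for $h$, so one of them occurs for a sequence of values $s\downarrow1$. We divide by $s-1$, pass to the limit along this sequence, and use~\eqref{eq:dilate}:
\[
(1-\kappa)\bigl(\M(f)-\M(f\vee h)\bigr)+\kappa\,\frac{e+1}{e}\bigl(\M(h)-\M(f\vee h)\bigr)\le(e+1)\M(f)-\vol(\Omega(f)).
\]
For $\kappa=(1-\beta)e/(e+\beta)$, the two coefficients on the left are $\beta\frac{e+1}{e+\beta}$ and $(1-\beta)\frac{e+1}{e+\beta}$. The lemma follows.
\end{proof}

\section{Stability of the Lifting Theorem}\label{sec:stab}

From now on, $U\subseteq P$ is affinely independent with $2\le n\le d$, and its points need not be vertices of $P$. A \emph{polytope with spine $U$} is a $d$-polytope in which $U$ is a set of vertices and a spine. For $0<\beta<1$, we put
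\[
\Delta_\beta(P,Q):=\beta\vol(P\setminus Q)+(1-\beta)\vol(Q\setminus P)=\beta\vol(P)+(1-\beta)\vol(Q)-\vol(P\cap Q),
\]
and we let $\dist_\beta(P,U)$ be the infimum of $\Delta_\beta(P,Q)$ over all polytopes $Q$ with spine $U$. Changing one argument of $\Delta_\beta$ changes its value by at most the volume of the symmetric difference. Hence $\dist_\beta(P,U)$, like $\df(P,U)$, is continuous in $P$.

\paragraph{Polytopes with a spine.}
Homogeneous tuples provide the candidates for $Q$.

\begin{lemma}\label{lem:spine}
If $h$ is a tuple of homogeneous polyhedral functions with $\M(h)<\infty$, then $\Sigma h\ge0$ and $\dist_\beta(P,U)\le\Delta_\beta(P,B(h))$.
\end{lemma}
\begin{proof}
The set $\{\Sigma h\le1/2\}$ is bounded, as in Step~1 above. So $\Sigma h$ is positive away from $0$, and $B(h)$ is bounded. For $\eps>0$, let $h_i^\eps(x):=h_i(x)+\eps\|x\|_1$. Then $Q:=B(h^\eps)$ is a $d$-polytope containing $U$, and it tends to $B(h)$ in volume as $\eps\downarrow0$. Each of its defining inequalities has the form $y_i\ge\ell(x)$ with $\ell$ linear, and is thus tight at all $u_j$ with $j\ne i$.

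It remains to see that every $u_j$ is a vertex. Suppose that $u_j\pm(x,z)\in Q$. For $i\ne j$, adding the two inequalities $\pm z_i\ge h_i^\eps(\pm x)$ gives $0\ge2\eps\|x\|_1$. So $x=0$ and $z_i=0$ for all $i\neq j$. Since the entries of $z$ sum to zero, $z=0$.
\end{proof}

\paragraph{Inner and outer approximation.}
We enclose $P$ between two sets with simplicial fibers. The inner tuple is homogeneous but need not be convex, and the outer tuple is convex but need not be homogeneous. The inner set is the union of pyramids that underlies~\eqref{eq:RS}.

\begin{lemma}\label{lem:inner}
If $P$ is a polytope, there is a homogeneous tuple $a$ with $\Sigma a\ge0$, $\Omega(a)=\hat P$ and $B(a)\subseteq P$. It satisfies $\gamma\M(a)=W_k$.
\end{lemma}
\begin{proof}
Let $N(x):=\inf\{r>0\mid x\in r\hat P\}\in[0,\infty]$. If $N(x)=1$, let $a(x)$ be the lexicographically smallest $y$ with $(x,y)\in P$. Extend $a$ homogeneously, with $a(0)=0$ and with all $a_i=\infty$ where $N=\infty$. Then $\Sigma a=N$. The fiber of $B(a)$ over $0$ is $S$, and a point $(x,y)\in B(a)$ with $x\neq0$ is the convex combination
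\[
N(x)\cdot\bigl(x/N(x),\,a(x/N(x))\bigr)+\sum_i(y_i-a_i(x))\,u_i
\]
of points of $P$. The last claim follows from Lemma~\ref{lem:hom}.
\end{proof}

\begin{lemma}\label{lem:outer}
If $P$ is a polytope and $\eps>0$, there is a polyhedral tuple $f$ with $P\subseteq B(f)$ and $\gamma\M(f)\le\vol(P)+\eps$.
\end{lemma}
\begin{proof}
For $x\in\hat P$, let $\phi_i(x):=\min\{y_i\mid(x,y)\in P\}$. The fiber $P_x$ lies in a homothet of $S$ with ratio $1-\Sigma\phi(x)$ and touches all its facets. Therefore $\MV(P_x,S[k-1])=(1-\Sigma\phi(x))\vol(S)$. The coefficients of $t^{k-1}$ in~\eqref{eq:fubini} now give
\[
\binom d{k-1}W_{k-1}=k\vol(S)\int_{\hat P}(1-\Sigma\phi)\,dx .
\]
Since $k/\binom d{k-1}=(e+1)/\binom dk$, we get $\gamma\int_{\hat P}(1-\Sigma\phi)\,dx=W_{k-1}\le\vol(P)$.

Each $\phi_i$ is convex and piecewise affine, so it extends to a polyhedral function on $\R^e$. Let $\psi\ge0$ be a polyhedral function that vanishes exactly on $\hat P$, and put $f:=(\phi_1+L\psi,\phi_2,\dots,\phi_n)$. Then $P\subseteq B(f)$. For large $L$, the set $\Omega(f)$ is bounded, and $\M(f)$ decreases to $\int_{\hat P}(1-\Sigma\phi)\,dx$ as $L\to\infty$.
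\end{proof}

\begin{maintheorem}[Stability theorem]\label{main:stab}
Let $P\subseteq\R^d$ be a convex body, let $U\subseteq P$ be an affinely independent set of $n$ points with $2\le n\le d$, and let $e=d-n+1$. For every $0<\beta<1$,
\[
\dist_\beta(P,U)\le(e+1+\beta)\,\df(P,U).
\]
For $n=2$, the factor can be replaced by $e+\beta$. In particular, if the defect is positive, there are polytopes $Q$ with spine $U$ that satisfy~\eqref{eq:intro}, and for $n=2$ they can be chosen to satisfy it with $e+1$ in place of $e+2$.
\end{maintheorem}
\begin{proof}
By continuity, we may assume that $P$ is a polytope. Fix $\eps>0$ and take $a$ and $f$ from Lemmas~\ref{lem:inner} and~\ref{lem:outer}. Since $B(a)\subseteq P\subseteq B(f)$, we have $\hat P\subseteq\Omega(f)$ and $f\le a$ on $\hat P$. In particular, $f_i(0)\le0$. Put
\[
D:=\gamma\M(f)-W_k\le\df(P,U)+\eps .
\]
We have $\gamma\vol(\Omega(f))/(e+1)\ge\gamma\vol(\hat P)/(e+1)=W_k$. So Lemma~\ref{lem:round}, together with Lemmas~\ref{lem:hom} and~\ref{lem:spine}, yields a homogeneous polyhedral tuple $h$ with
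\begin{equation}\label{eq:applied}
\beta\gamma\M(f)+(1-\beta)\vol(B(h))-\gamma\M(f\vee h)\le(e+\beta)D .
\end{equation}

To bound the volume of $P\cap B(h)$ from below, we use the pointwise inequality
\[
\bigl(1-\Sigma(f\vee h)\bigr)_+-\bigl(1-\Sigma(a\vee h)\bigr)_+\le(1-\Sigma f)_+-(1-\Sigma a)_+ .
\]
On $\hat P$, the right side equals $\Sigma(a-f)$, and the inequality follows from $0\le(a\vee h)-(f\vee h)\le a-f$. Outside $\hat P$, the two terms involving $a$ vanish, and it follows from $f\vee h\ge f$. We integrate and apply Lemma~\ref{lem:hom} to the homogeneous tuple $a\vee h$:
\[
\vol(P\cap B(h))\ge\vol(B(a\vee h))=\gamma\M(a\vee h)\ge\gamma\M(f\vee h)-D .
\]
Combining this with~\eqref{eq:applied}, we arrive at
\[
\Delta_\beta(P,B(h))\le\beta\bigl(\vol(P)-\gamma\M(f)\bigr)+(e+\beta)D+D=\beta\df(P,U)+(e+1)D .
\]
Lemma~\ref{lem:spine} and $\eps\downarrow0$ prove the first claim.

For $n=2$, Lemma~\ref{lem:hom} applies to all tuples. Then~\eqref{eq:applied} reads $\Delta_\beta(B(f),B(h))\le(e+\beta)D$, and $\vol(B(f)\setminus P)\le\eps$. This gives the second claim. The last one follows because $\beta<1$.
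\end{proof}

If a section $K\cap H$ is a simplex, we can take its vertices as $U$. Every polytope $Q$ with spine $U$ satisfies $Q\cap H\supseteq S$ and $\df(Q,U)=0$, so it attains equality in~\eqref{eq:RS}. Main Theorem~\ref{main:stab} is therefore a stability theorem for that inequality.

\section{Sharpness}\label{sec:limits}

\paragraph{The constant and the exponent.}
Both are tested by moving a point of the spine slightly into a pyramid.

\begin{theorem}\label{thm:sharp}
Let $2\le n\le d$ and $C<e+1$. There are polytopes $P\supseteq U$, with $\df(P,U)/\vol(P)$ positive and arbitrarily small, such that
\[
\vol(P\setminus Q)\ge C\,\df(P,U)
\]
for every polytope $Q$ with spine $U$. For $n\ge3$, the points of $U$ can be taken to be vertices of $P$.
\end{theorem}
\begin{proof}
For $0\le\eta<1$, let $P_\eta$ be defined by
\[
y_1\ge-\eta(y_1+y_2),\qquad y_2\ge\|x\|_\infty,\qquad y_3,\dots,y_n\ge0 .
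\]
This is an iterated pyramid with apexes $u_3,\dots,u_n$. Its base, where $y_1+y_2=1$, is the pyramid $-\eta\le y_1\le1-\|x\|_\infty$ with apex $u_1$. By Lemma~\ref{lem:hom}, $P_0$ has defect zero. The base of $P_\eta$ is that of $P_0$, dilated about $u_1$ by the factor $1+\eta$. Hence $\vol(P_\eta)=(1+\eta)^{e+1}\vol(P_0)$ and $\hat P_\eta=(1+\eta)\hat P_0$, which gives
\[
\df(P_\eta,U)=\eta(1+\eta)^e\vol(P_0).
\]

Some facet of $Q$ misses $u_1$, and it therefore contains $u_2,\dots,u_n$. So $Q\subseteq\{y_1\ge\ell(x)\}$ for a linear function $\ell$. The part of $P_\eta$ with $y_1<\ell(x)$ is an iterated pyramid over the corresponding part of the base. The latter contains half of the centrally symmetric box $\|x\|_\infty\le1-\eta$, $|y_1|\le\eta$. In the coordinates $(x,y_1)$, this half has volume $2^e\eta(1-\eta)^e$, and the base of $P_0$ has volume $2^e/(e+1)$. Consequently,
\[
\vol(P_\eta\setminus Q)\ge(e+1)\,\eta(1-\eta)^e\vol(P_0)=(e+1)\left(\frac{1-\eta}{1+\eta}\right)^e\df(P_\eta,U),
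\]
and it suffices to take $\eta>0$ small.

For $n\ge3$, add the inequalities $y_1\ge-Ly_3$ and $Ly_3\ge\|x\|_\infty$. The resulting polytope contains $U$ and converges to $P_\eta$ as $L\to\infty$. Its face $y_3=\dots=y_n=0$ is the segment between $u_1$ and $u_2$, so all points of $U$ are now vertices.
\end{proof}

Thus, for each $\beta$, the best factor in Main Theorem~\ref{main:stab} is at least $\beta(e+1)$, and no constant below $e+1$ works in~\eqref{eq:intro} for all $\beta$.

\paragraph{Sections that are not simplices.}
For an affinely dependent set $U$, the natural substitutes for polytopes with a spine are the bodies that attain equality in~\eqref{eq:RS}. We show that the distance to them is not bounded linearly by the defect, even if their section is allowed to change. We identify $\R^4$ with $\mathbb C^2$, write its points as $(x,y)$, and put $H:=\{x=0\}$.

\begin{theorem}\label{thm:counter}
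There are convex bodies $K_\eta\subseteq\R^4$, converging to a convex body as $\eta\downarrow0$, such that
\[
\vol(K_\eta)-\tfrac16\vol(K_\eta\cap H)\vol(\hat K_\eta)=O(\eta^{5/2}),
\]
while, for some $c>0$ and all small $\eta$, every convex body $Q$ that attains equality in~\eqref{eq:RS} for $H$ satisfies $\vol(K_\eta\triangle Q)\ge c\eta^2$.
\end{theorem}
\begin{proof}
Let $0\le\eta\le1/6$, let $\mathbb D$ be the unit disc, and write $z_\theta:=\exp(\mathrm i\theta)$. Define
\[
p(rz_\theta):=\frac{1+\eta}{3}\,r\,z_{2\theta},\qquad
E:=\{(x,y)\mid x\in\mathbb D,\ y\in p(x)+(1-|x|)\mathbb D\},\qquad K=K_\eta:=\conv E .
\]
The section $K\cap H$ and the shadow $\hat K$ are unit discs, and $\vol(E)=\pi^2/6$. The quantity to be estimated is therefore $\vol(K\setminus E)$. We write $h_L$ for the support function of a planar set $L$. We use that a homogeneous function $G$ on the plane is convex if and only if $G+G''$ is a nonnegative measure, where the derivatives are taken along the unit circle.

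\emph{The defect.} For the unit vector $v=-z_{2\varphi}$, we have $h_{E_x}(v)=1-G(x)$, where $G$ is homogeneous and $G(z_{\varphi+u})=1+\frac{1+\eta}3\cos2u$. Hence
\[
G+G''=1-(1+\eta)\cos2u\ge2\sin^2u-\eta .
\]
Let $\chi(u):=\frac1{12}(6\eta-u^2)_+^2$ for $|u|\le\pi/2$, extended with period $\pi$. This function is $C^1$ and piecewise $C^2$. For $u^2<6\eta$, we have $\chi+\chi''\le3\eta^2+u^2-2\eta\le2\sin^2u-\eta$. For $\sqrt{6\eta}\le|u|\le\pi/2$, we have $\chi=0$ and $2\sin^2u\ge6\eta$. So the homogeneous extension $\tilde G$ of $G-\chi$ is convex, and $\tilde G\le G$. The convex set $\{\langle y,v\rangle+\tilde G(x)\le1\}$ contains $E$ and therefore $K$. It follows that
\[
h_{K_x}(v)\le h_{E_x}(v)+\chi(\arg x-\varphi)\qquad(x\ne0).
\]
Integrating over $v$, we see that the perimeter of $K_x$ exceeds that of the disc $E_x$ by $O(\eta^{5/2})$. By the isoperimetric inequality, the same is true for the area. Thus $\vol(K\setminus E)=O(\eta^{5/2})$.

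\emph{The distance.} Let $Q$ attain equality in~\eqref{eq:RS} and put $\tau:=\vol(E\triangle Q)$. It suffices to show $\eta=O(\sqrt\tau)$, and we may assume $\tau\le\eta^2$. For small $\eta$, the body $Q$ is then close to $K_0$ in volume, and hence in the Hausdorff metric. So over $|x|\le1/2$, the fibers $Q_x$ and $E_x$ contain a fixed disc and lie in a fixed disc. For such planar convex sets, the Hausdorff distance is at most a constant times the square root of the area of the symmetric difference. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:haus}
\int_0^{2\pi}\!\!\int_{1/4}^{1/2}\max_{|v|=1}\bigl|h_{Q_{rz_\theta}}(v)-h_{E_{rz_\theta}}(v)\bigr|\,dr\,d\theta=O(\sqrt\tau).
\end{equation}
By the equality condition of~\eqref{eq:RS}, we have $Q_x=q(x)+(1-N(x))Q_0$, where $N$ is the gauge function of $\hat Q$ and $q$ is homogeneous. Note that $N\le2$ on the unit circle. The difference in~\eqref{eq:haus} equals
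\[
\bigl(h_{Q_0}(v)-1\bigr)+r\bigl(\langle q(z_\theta)-p(z_\theta),v\rangle+1-N(z_\theta)h_{Q_0}(v)\bigr).
\]
In any normed space, $\|X\|+\|Y\|$ is at most an absolute constant times $\int_{1/4}^{1/2}\|X+rY\|\,dr$. We conclude that
\begin{equation}\label{eq:close}
\max_{|v|=1}|h_{Q_0}(v)-1|+\int_0^{2\pi}\bigl(|q(z_\theta)-p(z_\theta)|+|N(z_\theta)-1|\bigr)\,d\theta=O(\sqrt\tau).
\end{equation}

Let $R:=\max_{|v|=1}h_{Q_0}(v)$. Since $x\mapsto h_{Q_x}(v)$ is concave, $h_{Q_0}(v)N-\langle q,v\rangle$ is convex. As $N$ is convex, so is $RN-\langle q,v\rangle$, for every unit vector $v$. Hence $q+q''$ is a complex measure on the circle whose variation is at most $R(N+N'')$. Testing it against $z_{-2\theta}$ gives
\[
3\left|\int_0^{2\pi}q(z_\theta)\,z_{-2\theta}\,d\theta\right|\le R\int_0^{2\pi}N(z_\theta)\,d\theta .
\]
By~\eqref{eq:close}, the left side is $2\pi(1+\eta)+O(\sqrt\tau)$ and the right side is $2\pi+O(\sqrt\tau)$. So $\eta=O(\sqrt\tau)$.
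\end{proof}

Both quantities in Theorem~\ref{thm:counter} are continuous under approximation of $K_\eta$ by polytopes spanned by points of the circle $\{0\}\times\partial\mathbb D$ and the curve $(z_\theta,p(z_\theta))$. So linear stability also fails for polytopes, with $U$ the set of vertices in $H$.

\section{Conclusions and further remarks}\label{sec:concl}

For an affinely independent set of vertices, Main Theorems~\ref{main:lift} and~\ref{main:stab} combine to a statement about triangulations alone. If the $U$-spinal simplices of some triangulation fill all but a fraction $\eps$ of $P$, then $P$ differs by at most $(2e+4)\,\eps\vol(P)$ in volume from a polytope that can be triangulated entirely by $U$-spinal simplices. For $\eps=0$, we are back in the situation of~\cite{KTW}.

Two gaps in the constants remain. For $n\ge3$, we have not decided whether $e+2$ can be lowered to $e+1$ in~\eqref{eq:intro}. The loss occurs in the passage from $f\vee h$ to $a\vee h$, which is unnecessary for $n=2$. For the unweighted symmetric difference, the best factor in front of the defect lies between $e+1$ and $2e+3$, and we do not know its exact value.

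For general sections, Theorem~\ref{thm:counter} shows that a stability exponent for~\eqref{eq:RS} cannot exceed $4/5$ when $d=4$ and $k=2$. The optimal exponent is open.

\end{document}
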